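\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\renewcommand{\thetheo}{\Alph{theo}}

\begin{document}

\title{Invariant characters and Wada's conjecture for $p$-solvable groups}
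\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Wada's conjecture that the number of irreducible characters in a $p$-block of a $p$-solvable group is at most the largest eigenvalue of its Cartan matrix. We prove it for all primes $p>1000$ by extending the $k(GV)$-theorem to completely reducible $p$-solvable linear groups.
\end{abstract}

\maketitle

A basic problem in block theory is to bound the number $k(B)$ of irreducible characters in a $p$-block $B$ of a finite group $G$. Brauer's $k(B)$-conjecture predicts that $k(B)\leq |D|$, where $D$ is a defect group of $B$. For $p$-solvable groups a sharper bound has been proposed in terms of the Cartan matrix of $B$. We denote by $\rho(B)$ the largest eigenvalue of this matrix.

\begin{conj}[Wada \cite{Wada}]\label{wada}
Let $B$ be a $p$-block of a finite $p$-solvable group. Then
$$k(B)\leq \rho(B).$$
\end{conj}

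Kiyota and Wada \cite{KiyotaWada} showed that $\rho(B)\leq |D|$ for $p$-solvable groups, with equality precisely when all irreducible Brauer characters of $B$ have height zero. Hence Conjecture~\ref{wada} contains Brauer's conjecture for these groups. The latter was reduced by Nagao \cite{Nagao} to the $k(GV)$-problem on coprime linear groups, which was solved for large primes in \cite{RT} and completed in \cite{GMRS}. This settles Conjecture~\ref{wada} when $\rho(B)=|D|$. Further inequalities between $k(B)$ and Cartan invariants can be found in \cite{Wada,KuelWada}, but we know of no prime for which the conjecture has been proved for all $p$-solvable groups.

The remaining blocks lead to linear groups whose order is divisible by the characteristic, that is, to the non-coprime $k(GV)$-problem. Here the general bounds of \cite{KR,LP} exceed $|V|$ by a factor which grows with $V$, while \cite{GT,Keller,GM} treat particular classes of linear groups. Most of this paper is devoted to the following result, which gives the exact bound.

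\begin{theo}\label{kGV}
Let $p>1000$ be a prime, $H$ a finite $p$-solvable group and $V$ a finite faithful completely reducible $\FF_pH$-module. Then $k(V\rtimes H)\leq |V|$, and the inequality is strict if $p$ divides $|H|$.
\end{theo}

The proof distinguishes two situations. If all elements of order $p$ have large support on $V$, then the subgroup $\OO_{p',p}(H)$ reduces the number of characters by enough to compensate for the quotient above it. Otherwise $V$ is imprimitive with large summands, and we show that an element which moves summands leaves very few characters of the base group invariant. Counting invariant classes to treat imprimitive modules is an idea of Keller \cite{Keller}. We control their number by the sum of the orders of all fixed spaces on a single summand, which we estimate by an induction of the kind used for orders of linear groups in \cite{PP}. The proof uses the coprime $k(GV)$-theorem and the classification of finite simple groups.

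Fong's reduction then yields a statement which is stronger than Wada's inequality. For $\varphi\in\IBr(B)$ let $\Phi_\varphi$ be the character of its projective cover.

\begin{theo}\label{main}
Let $p>1000$ be a prime and $B$ a $p$-block of a finite $p$-solvable group with defect group $D$. Then
$$k(B)\leq \Phi_\varphi(1)/\varphi(1)\quad\text{for every }\varphi\in\IBr(B).$$
In particular $k(B)\leq\rho(B)$. Moreover, $k(B)=\rho(B)$ if and only if $k(B)=|D|$.
\end{theo}

We do not settle Conjecture~\ref{wada} for the primes below $1000$. The constant has not been optimised, but some restriction is needed in Theorem~\ref{kGV}, which is false for $p=2$ and $p=3$; see Remark~\ref{small}.

\subsection*{Structure of the paper.}
Section~\ref{Notation} fixes the notation and collects the results on linear and permutation groups that we quote. In Section~\ref{Invariant} we derive formulas for the number of invariant characters, and in Section~\ref{Fixed} we estimate the sum over fixed spaces. Sections~\ref{OrderP} and~\ref{Imprimitive} deal with primitive and imprimitive modules respectively. Theorems~\ref{kGV} and~\ref{main} are deduced in Section~\ref{Verify}.

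\section{Notation}\label{Notation}

\subsection{Groups and modules}
Except in Remark~\ref{small}, $p$ denotes a prime with $p>1000$. All groups, and all modules over finite fields, are finite. We write $k(X)$ for the number of conjugacy classes of $X$. For an $\FF_pH$-module $V$ we put $VH:=V\rtimes H$. We denote by $V^\ast$ the dual module and by $V^{\mathrm{ss}}$ the direct sum of the composition factors of $V$. The space of vectors fixed by both $g$ and $h$ is $\C_V(g,h)$. Note that $|\C_{V^\ast}(g)|=|\C_V(g)|$.

We call a pair $(H,V)$ \emph{admissible} if $H$ is $p$-solvable and $V$ is a faithful completely reducible $\FF_pH$-module. In this case $\OO_p(H)=1$. Admissibility is inherited by normal subgroups of $H$ and by the groups induced on submodules of $V$. Conversely, if $H$ is $p$-solvable with $\OO_p(H)=1$ and $V$ is faithful, then $(H,V^{\mathrm{ss}})$ is admissible.

\subsection{Linear groups}
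We quote the following results.

\begin{theorem}[\cite{GMRS}]\label{coprime}
If $H$ is a $p'$-group and $V$ a faithful $\FF_pH$-module, then $k(VH)\leq|V|$.
\end{theorem}

\begin{theorem}[Winter \cite{Winter}]\label{winter}
If $(H,V)$ is admissible and $d=\dim V$, then $|H|_p\leq p^\lambda$ with $\lambda=\sum_{i\geq0}\lfloor d/(p^i(p-1))\rfloor$. In particular $|H|_p\leq |V|^{p/(p-1)^2}$, and $d\geq p-1$ if $p$ divides $|H|$.
\end{theorem}

\begin{theorem}[Collins {\cite[Theorem A]{Collins}}]\label{collins}
If $X\leq\GL_m(\mathbb{C})$ is finite and primitive, then $|X:\Z(X)|\leq\max\{(m+1)!,\,60^{m-1}\}$.
\end{theorem}

Here the term $60^{m-1}$ covers the exceptional degrees $m\leq12$ listed by Collins.

\begin{theorem}[Gluck \cite{Gluck}]\label{gluck}
Let $Q$ be a quasi-simple group of Lie type, $\theta\in\Irr(Q)$ non-trivial and $h\in Q\setminus\Z(Q)$. Then $|\theta(h)|\leq\frac{19}{20}\theta(1)$.
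\end{theorem}

\subsection{Permutation groups}
Parts (a) and (b) of the next theorem are \cite[Corollaries 1.5 and 1.1]{Maroti}, and part (c) is \cite[Theorem 2]{LiebeckSaxl}.

\begin{theorem}\label{perm}
Let $T\leq\mathfrak{S}_n$.
\begin{enumerate}[label=(\alph*)]
\item If $a\geq4$ and $T$ has no alternating composition factor of degree greater than $a$, then $|T|\leq (a!)^{(n-1)/(a-1)}$.
\item If $T$ is primitive and does not contain $\mathfrak{A}_n$, then $|T|<50\,n^{\sqrt n}$.
\item If $T$ is primitive, then either every non-trivial element moves at least $n/3$ points, or $\mathfrak{A}_m^r\leq T\leq\mathfrak{S}_m\wr\mathfrak{S}_r$ with $m\geq5$, in the product action on $r$-tuples of $j$-subsets of $\{1,\dots,m\}$ for some $1\leq j<m$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{mindeg}
Let $T\leq\mathfrak{S}_n$ be primitive and $p$-solvable. Then every non-trivial element of $T$ moves at least $n/p$ points, and every element of order $p$ moves at least $n/3$ points.
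\end{lemma}

\begin{proof}
We may assume that the second alternative of Theorem~\ref{perm}(c) holds. As $T$ is $p$-solvable, we have $m<p$. Suppose that $t\in T$ permutes the $r$ coordinates non-trivially. In a tuple fixed by $t$ one coordinate is determined by another, so $t$ fixes at most $n/5$ points. This applies to all elements of order $p$.

Any other non-trivial element maps, in some coordinate, a letter $x$ to a letter $x'\neq x$. It then moves every tuple whose entry in this coordinate contains $x$ but not $x'$. The proportion of such tuples is $j(m-j)/(m(m-1))\geq 1/m$.
\end{proof}

\section{Invariant characters}\label{Invariant}

\subsection{Characters of a normal subgroup}
For an automorphism $\alpha$ of a group $N$ let $s_\alpha(N)$ be the number of $\alpha$-invariant characters in $\Irr(N)$. The statements of this subsection are standard consequences of the methods in \cite{Gallagher}; compare also \cite{KR,Keller}.

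\begin{lemma}\label{twisted}
Let $\alpha\in\Aut(N)$.
\begin{enumerate}[label=(\alph*)]
\item We have $s_\alpha(N)=|N|^{-1}\sum_{n\in N}|\C_N(n\alpha)|$.
\item If $N_0\lhd N$ is $\alpha$-stable, then $s_\alpha(N)\leq k(N_0)\,s_\alpha(N/N_0)$. In particular $k(N)\leq k(N_0)\,k(N/N_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Brauer's permutation lemma, $s_\alpha(N)$ is the number of $\alpha$-stable classes of $N$. An element $x\in N$ is centralised by exactly $|\C_N(x)|$ elements of $N\alpha$ if its class is stable, and by none otherwise. Counting commuting pairs gives (a).

For (b) we use $|\C_N(n\alpha)|\leq|\C_{N/N_0}(n\alpha)|\,|\C_{N_0}(n\alpha)|$. The first factor depends only on the coset $N_0n$. By (a), the average of the second factor over this coset is $s_{n\alpha}(N_0)\leq k(N_0)$.
\end{proof}

\begin{lemma}\label{count}
Let $N\lhd G$ and $T=G/N$. Then
$$k(G)\leq\frac1{|T|}\sum_{\substack{t,u\in T\\ tu=ut}}|\Irr(N)^{\langle t,u\rangle}|\leq\frac{k(N)}{|T|}+2\sum_{1\neq t\in T}s_t(N).$$
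\end{lemma}

\begin{proof}
By \cite{Gallagher}, at most $k(T_\chi)$ irreducible characters of $G$ lie over $\chi\in\Irr(N)$. Hence $k(G)\leq|T|^{-1}\sum_{\chi}|T_\chi|\,k(T_\chi)$. Since $|T_\chi|\,k(T_\chi)$ is the number of commuting pairs in $T_\chi$, the first inequality follows.

The pair $(1,1)$ contributes $k(N)/|T|$. The pairs with $t\neq1$ contribute at most $\sum_{t\neq1}s_t(N)$, and the same holds for those with $u\neq1$.
\end{proof}

\subsection{Affine groups}

\begin{lemma}\label{affine}
Let $U$ be an $\FF_pK$-module, $A\lhd K$ and $t\in K$. Then
$$s_t(UA)=\frac1{|A|}\sum_{b\in At}\ \sum_{g\in\C_A(b)}|\C_{U^\ast}(g,b)|.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{twisted}(a) we have to count commuting pairs $(vg,ub)$ with $u,v\in U$, $g\in A$ and $b\in At$. Such a pair commutes if and only if $gb=bg$ and $(1-b)v=(1-g)u$. The linear map $(u,v)\mapsto(1-b)v-(1-g)u$ has image $[U,b]+[U,g]$, which has index $|\C_{U^\ast}(g,b)|$ in $U$. Its kernel therefore has order $|U|\,|\C_{U^\ast}(g,b)|$, and we divide by $|UA|$.
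\end{proof}

\begin{corollary}\label{pelement}
Let $L\leq\GL(V)$ be a $p'$-group, where $V$ is an $\FF_p$-space, and let $y\in\GL(V)$ be a $p$-element normalising $L$. Then $s_y(VL)\leq|\C_V(y)|$.
\end{corollary}

\begin{proof}
Put $C:=\C_L(y)$ and $U:=\C_{V^\ast}(y)$. By Sylow's theorem the $p$-part of any element of $Ly$ is $L$-conjugate to $y$. So the elements of $Ly$ are uniquely of the form $xy'$ with $y'$ an $L$-conjugate of $y$ and $x\in\C_L(y')$. For $x\in C$ we have $\C_L(xy)=\C_C(x)$ and $\C_{V^\ast}(xy)=\C_U(x)$. Two applications of Lemma~\ref{affine} give
$$s_y(VL)=\frac1{|C|}\sum_{x\in C}\ \sum_{g\in\C_C(x)}|\C_U(g,x)|=k(U^\ast C).$$
By Thompson's $A\times B$-lemma \cite[Theorem 5.3.4]{Gorenstein}, $C$ acts faithfully on $U$. Theorem~\ref{coprime} now yields $k(U^\ast C)\leq|U|=|\C_V(y)|$.
\end{proof}

\section{Fixed vectors of linear groups}\label{Fixed}

\subsection{Orders of primitive $p'$-groups}
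In the next lemma we use Collins' bound in small degree and the Landazuri--Seitz bounds in large degree, as in \cite[Lemma 2.6]{Fan}.

\begin{lemma}\label{almostsimple}
Let $A\leq\PGL_m(\mathbb{C})$ be an almost simple $p'$-group whose socle $S$ is irreducible. Then $|A|\leq(p/2)^{m-1}$.
\end{lemma}

\begin{proof}
Suppose first that $m\leq1000$, and consider the preimage of $A$ in $\SL_m(\mathbb{C})$. If it is imprimitive, then $S$ permutes the summands non-trivially. So $A$ permutes them faithfully and $|A|\leq m!$. Otherwise Theorem~\ref{collins} applies. In both cases $|A|\leq\max\{(m+1)!,60^{m-1}\}$. The sequence $(m+1)!/500^{m-1}$ is log-convex and is less than $1$ at $m=2$ and at $m=1000$. Thus $|A|\leq500^{m-1}$.

Now let $m>1000$. We bound $|\Aut(S)|$. If $S$ is sporadic, the Tits group or alternating of degree at most $1000$, then $|\Aut(S)|\leq1000!<500^{999}$. If $S=\mathfrak{A}_n$ with $n>1000$, then $n<p$, and $m\geq n-1$ by Schur's results. Stirling's formula gives $n!\leq(n/2)^{n-2}\leq(p/2)^{m-1}$.

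Finally let $S$ be of Lie type over $\FF_u$, and let $r$ be the rank of the ambient algebraic group. The bounds of \cite{LandazuriSeitz} imply $m\geq u^{r/2}/4$; for the small exceptions listed there this is clear from $m>1000$. We have $|S|\leq u^{4r^2}$, and $|\Aut(S)|\leq|S|^2$ as $S$ is $2$-generated. Therefore
$$\log_2|\Aut(S)|\leq8(r\log_2u)^2\leq32(\log_2(4m))^2\leq8(m-1),$$
which suffices since $2^8\leq p/2$.
\end{proof}

\begin{lemma}\label{order}
Let $L\leq\GL_m(\mathbb{C})$ be an irreducible $p'$-group all of whose normal subgroups act homogeneously. Then $|L:\Z(L)|\leq(p/2)^{m-1}$.
\end{lemma}

\begin{proof}
Every abelian normal subgroup of $L$ lies in the cyclic group $Z:=\Z(L)$. Let $F$ be the Fitting subgroup of $L$, so that $\Z(F)=Z$. If $F$ had class $c\geq3$, then $\gamma_{c-1}(F)$ would be abelian but not central. Hence $F$ has class at most $2$.

Let $Q_1,\dots,Q_s$ be the components of $L$. The irreducible constituent of the generalised Fitting subgroup $\mathrm{F}^\ast(L)$ is a tensor product of faithful irreducible representations of $F,Q_1,\dots,Q_s$. Denote their degrees by $m_0,m_1,\dots,m_s$. Then $m_0m_1\cdots m_s\leq m$, $|F:Z|=m_0^2$, and $m_i\geq2$ for $i\geq1$.

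Let $A_0$ be the group of automorphisms of $F$ induced by $L$. It centralises $Z$, so
$$|A_0|\leq|\operatorname{Hom}(F/Z,Z)|\,|\Aut(F/Z)|\leq m_0^{2+4\log_2m_0}\leq2^{8(m_0-1)}\leq(p/2)^{m_0-1}.$$
For $i\geq1$ let $A_i$ be the group of automorphisms of $Q_i$ induced by $\N_L(Q_i)$. It is almost simple. It stabilises the unique irreducible constituent of $Q_i$, and so embeds in $\PGL_{m_i}(\mathbb{C})$ with irreducible socle. By Lemma~\ref{almostsimple} we have $|A_i|\leq(p/2)^{m_i-1}$.

Since $\C_L(\mathrm{F}^\ast(L))=Z$, we obtain $|L:Z|\leq s!\prod_{i=0}^s|A_i|$. The claim follows from $s!\leq2^{\binom s2}$ and $m-1\geq\sum_{i=0}^s(m_i-1)+\binom s2$.
\end{proof}

\subsection{The sum over all fixed spaces}
For a finite vector space $W$ and $X\leq\GL(W)$ we define
$$M(X,W):=\sum_{g\in X}|\C_W(g)|.$$
This is $|X|$ times the number of $X$-orbits on $W$. Hence for $X_0\leq X$ we have
\begin{equation}\label{index}
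M(X_0,W)\leq M(X,W)\leq|X:X_0|\,M(X_0,W).
\end{equation}
Put $\tau:=3p/8$. Stirling's formula gives
$$((p-1)!)^{1/(p-2)}\leq\frac pe\exp\Big(\frac{3\ln p}{2(p-2)}\Big)\leq\tau.$$
By Theorem~\ref{perm}(a), every $p'$-subgroup of $\mathfrak{S}_n$ therefore has order at most $\tau^{n-1}$.

\begin{proposition}\label{Mcoprime}
Let $q$ be a power of $p$, $W=\FF_q^m$ with $m\geq1$, and $L\leq\GL_m(q)$ a $p'$-group. Then $\tau M(L,W)\leq(2q\tau)^m$.
\end{proposition}

\begin{proof}
We use induction on $m$, for all $q$ at once. For $m=1$ we have $M(L,W)=q+|L|-1\leq2q$. So let $m\geq2$.

Suppose that $L$ permutes the summands of a decomposition $W=W_1\oplus\dots\oplus W_n$ with $n\geq2$, not necessarily transitively. Let $L_0$ be the kernel of this permutation action and $L_i$ the group induced by $L_0$ on $W_i$. Then $|L:L_0|\leq\tau^{n-1}$ and $L_0\leq L_1\times\dots\times L_n$. By \eqref{index},
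$$\tau M(L,W)\leq\prod_{i=1}^n\tau M(L_i,W_i)\leq(2q\tau)^m.$$
By the theorems of Maschke and Clifford we may thus assume that $W$ is irreducible, and homogeneous for every $N\lhd L$.

The centre of the algebra generated by such an $N$ is a field $\FF_{q^f}$ normalised by $L$. Its centraliser in $L$ has index at most $f$ and embeds in $\GL_{m/f}(q^f)$. If $f>1$, then \eqref{index} and induction give
$$\tau M(L,W)\leq f(2q^f\tau)^{m/f}\leq(2q\tau)^m,$$
because $f\leq2^{f-1}\leq(2\tau)^{m-m/f}$.

We are left with the case that the constituents of all normal subgroups are absolutely irreducible. Then $\Z(L)$ consists of scalars, and the complex representation affording the Brauer character of $W$ satisfies the hypotheses of Lemma~\ref{order}. So $|L|\leq q(p/2)^{m-1}$. A non-trivial element fixes at most $q^{m-1}$ vectors, whence
$$M(L,W)\leq q^m+|L|\,q^{m-1}\leq2q^m(p/2)^{m-1}.$$
As $p/2\leq2\tau$, this proves the claim.
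\end{proof}

\begin{corollary}\label{M}
Let $(X,W)$ be admissible and $d=\dim W\geq1$. Then $M(X,W)\leq(4/5)^d\,|W|^2$.
\end{corollary}

\begin{proof}
Let $L$ be a Hall $p'$-subgroup of $X$. By \eqref{index}, Theorem~\ref{winter} and Proposition~\ref{Mcoprime},
$$M(X,W)\leq|X|_p\,M(L,W)\leq\big(p^{p/(p-1)^2}\big)^d\,(3p^2/4)^d.$$
It remains to note that $p^{p/(p-1)^2}<1.01$.
\end{proof}

\section{Elements of order $p$}\label{OrderP}

\subsection{Elements of large support}
We prove Theorem~\ref{kGV} by induction, and will work under the following assumption.

\begin{assumption}\label{assumption}
The pair $(H,V)$ is admissible and $p$ divides $|H|$. Moreover, Theorem~\ref{kGV} holds for every admissible pair $(H',V')$ with $|V'|<|V|$, or with $|V'|=|V|$ and $|H'|<|H|$.
\end{assumption}

\begin{proposition}\label{support}
Suppose that Assumption~\ref{assumption} holds and that $\codim\C_V(y)\geq\frac1{80}\dim V$ for every $y\in H$ of order $p$. Then $k(VH)<|V|$.
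\end{proposition}

\begin{proof}
Put $L:=\OO_{p'}(H)$ and $N:=\OO_{p',p}(H)$, and let $R\neq1$ be a Sylow $p$-subgroup of $N$. By Theorem~\ref{winter} we have $|R|\leq|V|^{1/900}$, and so
\begin{equation}\label{Rsmall}
2|R|^3\leq|R|^4\leq|V|^{1/80}.
\end{equation}

The group $Y:=H/N$ satisfies $\OO_p(Y)=1$. By the Hall--Higman lemma \cite[Theorem 6.3.4]{Gorenstein} it acts faithfully on the Frattini quotient $U$ of $N/L\cong R$. Thus $(Y,U^{\mathrm{ss}})$ is admissible with $1<|U|<|V|$. Assumption~\ref{assumption} gives $k(Y)<k(U^{\mathrm{ss}}Y)\leq|U|$, and hence $k(Y)\leq|R|-1$.

Every $1\neq y\in R$ has a power of order $p$. So Corollary~\ref{pelement} gives $s_y(VL)\leq|V|^{1-1/80}$. We apply Lemma~\ref{count} to $VL\lhd VN$ and use Theorem~\ref{coprime} to obtain
$$k(VN)\leq|V|\Big(\frac1{|R|}+2|R|\,|V|^{-1/80}\Big).$$
By Lemma~\ref{twisted}(b) and \eqref{Rsmall} we conclude that
\[
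k(VH)\leq k(VN)\,k(Y)<|V|\Big(1-\frac1{|R|}+2|R|^2|V|^{-1/80}\Big)\leq|V|.\qedhere
\]
\end{proof}

\subsection{Primitive modules}

\begin{lemma}\label{primitive}
Let $(H,V)$ be admissible with $V$ irreducible and primitive. Then every $y\in H$ of order $p$ satisfies $\codim\C_V(y)\geq\frac1{80}\dim V$.
\end{lemma}

\begin{proof}
A commutator $h=[g,y]$ is the product of $y$ and a conjugate of $y^{-1}$. So $\codim\C_V(h)\leq2\codim\C_V(y)$, and it suffices to find $g\in H$ with $\dim\C_V(h)\leq\frac{39}{40}\dim V$. The group $\mathrm{F}^\ast(H)$ is a $p'$-group which contains its centraliser. Hence $y$ acts non-trivially on $\OO_r(H)$ for some prime $r\neq p$, or on the product $E$ of the components of $H$. Recall that $V$ is homogeneous for every normal subgroup of $H$.

In the first case, $\OO_r(H)$ has a characteristic subgroup $C$ of class at most $2$ on which $y$ acts non-trivially, see \cite[Theorem 5.3.11]{Gorenstein}. Choose $g\in C$ with $h=[g,y]\neq1$. Since $V$ is faithful and homogeneous for the abelian group $\Z(C)$, no non-trivial element of $\Z(C)$ fixes a non-zero vector. We are therefore done if $h\in\Z(C)$. Otherwise $h^c=hz$ for some $c\in C$ and $1\neq z\in\Z(C)$. Then $\C_V(h)\cap\C_V(h^c)\leq\C_V(z)=0$, and so $\dim\C_V(h)\leq\frac12\dim V$.

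In the second case let $\chi$ be the Brauer character of the restriction of $V$ to $E$. It is a sum of Galois conjugates of a faithful character $\theta\in\Irr(E)$. This character is a product of non-linear characters $\theta_Q\in\Irr(Q)$, where $Q$ runs over the components of $H$.

Suppose that $y$ moves a component $Q$. By Burnside's theorem there is $g\in Q$ with $\theta_Q(g)=0$. Then $h=g^{-1}g^y$ satisfies $\theta(h)=0$, and so $\chi(h)=0$. If $y$ moves no component, then it normalises some component $Q$ and induces an automorphism of order $p$ on the simple $p'$-group $Q/\Z(Q)$. By the classification, this group is of Lie type and $y$ induces a field automorphism. We choose $g\in Q$ with $h=[g,y]\notin\Z(Q)$ and apply Theorem~\ref{gluck} to the Galois conjugates of $\theta_Q$.

In either event $|\chi(h)|\leq\frac{19}{20}\dim V$. On the other hand $\operatorname{Re}\chi(h)\geq2\dim\C_V(h)-\dim V$. Hence $\dim\C_V(h)\leq\frac{39}{40}\dim V$.
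\end{proof}

\section{Imprimitive modules}\label{Imprimitive}

In this section we suppose that Assumption~\ref{assumption} holds and that $V$ is irreducible and imprimitive. We choose a decomposition $V=W_1\oplus\dots\oplus W_n$, $n\geq2$, whose summands are permuted primitively by $H$. Let $A$ be the kernel of this permutation action. We put $T:=H/A\leq\mathfrak{S}_n$ and $d:=\dim W_1$, and denote by $A_i$ the group induced by $A$ on $W_i$. The pairs $(A_i,W_i)$ are admissible and conjugate under $H$.

\subsection{Invariant characters of the base group}

\begin{lemma}\label{moved}
If $t\in H$ moves exactly $j>0$ of the summands, then $s_t(VA)\leq(4/5)^{dj/2}\,|V|$.
\end{lemma}

\begin{proof}
Let $U$ be the sum of the summands moved by $t$ and $V_0$ the sum of the others. The subgroup $N_0:=V_0\,\C_A(U)$ is normal in $VA$ and $t$-stable. The quotient is $U\bar A$, where $\bar A\leq\GL(U)$ is the group induced by $A$. The pair $(\C_A(U),V_0)$ is admissible and $|V_0|<|V|$, so $k(N_0)\leq|V_0|$. By Lemma~\ref{twisted}(b),
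$$s_t(VA)\leq|V_0|\,s_t(U\bar A).$$

Let $c$ be the number of non-trivial cycles of $t$ on the summands, and choose one summand from each of them, say $W_1,\dots,W_c$. Every $b\in\bar At$ has the same cycles. Therefore an element $g\in\C_{\bar A}(b)$ is determined by its components $g_i\in A_i$ with $1\leq i\leq c$. Likewise, a vector of $U^\ast$ fixed by $b$ is determined by its components in $W_1^\ast,\dots,W_c^\ast$. It follows that
$$\sum_{g\in\C_{\bar A}(b)}|\C_{U^\ast}(g,b)|\leq\prod_{i=1}^c\ \sum_{g_i\in A_i}|\C_{W_i^\ast}(g_i)|=\prod_{i=1}^cM(A_i,W_i).$$
By Lemma~\ref{affine} the right-hand side is an upper bound for $s_t(U\bar A)$. For a cycle of length $\ell\geq2$, Corollary~\ref{M} and the inequality $|W_i|^{-1}\leq(4/5)^{d/2}$ give
$$M(A_i,W_i)\leq(4/5)^d\,|W_i|^2\leq(4/5)^{d\ell/2}\,|W_i|^\ell.$$
Taking the product over the cycles yields $s_t(U\bar A)\leq(4/5)^{dj/2}|U|$.
\end{proof}

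\subsection{Summing over the permutation group}

\begin{proposition}\label{imprimitive}
In the situation of this section we have $k(VH)<|V|$.
\end{proposition}

\begin{proof}
Suppose first that $A$ is a $p'$-group. By Lemma~\ref{mindeg}, an element $y\in H$ of order $p$ then moves at least $n/3$ summands, in cycles of length $p$. Thus
$$\codim\C_V(y)\geq\frac13\Big(1-\frac1p\Big)\dim V,$$
and Proposition~\ref{support} applies.

Now suppose that $p$ divides $|A|$. Then $p$ divides $|A_1|$, so $d\geq p-1$ by Theorem~\ref{winter}. Put $\delta:=(4/5)^{(p-1)/4}$ and note that $\delta^{-1}>\max\{p,10^{24}\}$. For $t\in T$ let $j(t)$ be the number of points moved by $t$. We claim that
\begin{equation}\label{sum}
\sum_{1\neq t\in T}\delta^{2j(t)}<\frac18.
\end{equation}
At most $n^j$ permutations move exactly $j$ points. So if $n\leq\delta^{-1}$, the sum is at most $\sum_{j\geq2}\delta^j<1/8$. If $n>\delta^{-1}$, then $n>p$ and the $p$-solvable group $T$ does not contain $\mathfrak{A}_n$. By Theorem~\ref{perm}(b) and Lemma~\ref{mindeg} the sum is then at most
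$$50\,n^{\sqrt n}\,\delta^{2n/p}\leq50\,n^{\sqrt n}e^{-n/10}.$$
This is less than $1/8$ because $n>10^{24}$, which proves \eqref{sum}.

By Lemma~\ref{moved} we have $s_t(VA)\leq\delta^{2j(t)}|V|$ for $t\neq1$. By Assumption~\ref{assumption} we have $k(VA)\leq|V|$. Lemma~\ref{count} and \eqref{sum} now give $k(VH)\leq|V|/2+|V|/4$.
\end{proof}

\section{Verifying Wada's inequality}\label{Verify}

\subsection{Class numbers}

\begin{proof}[Proof of Theorem~\ref{kGV}]
We use induction on $(|V|,|H|)$ in the lexicographic order. By Theorem~\ref{coprime} we may suppose that $p$ divides $|H|$, so that Assumption~\ref{assumption} holds. We have to show that $k(VH)<|V|$.

Suppose that $V=V_1\oplus V_2$ with non-zero submodules $V_1$ and $V_2$, and put $K:=\C_H(V_2)$. Then $V_1K\lhd VH$ with quotient $V_2(H/K)$. Both $(K,V_1)$ and $(H/K,V_2)$ are admissible, and $p$ divides $|K|$ or $|H/K|$. Hence $k(VH)<|V_1|\,|V_2|$ by Lemma~\ref{twisted}(b) and induction.

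If $V$ is irreducible and primitive, we apply Lemma~\ref{primitive} and Proposition~\ref{support}. If $V$ is irreducible and imprimitive, we apply Proposition~\ref{imprimitive}.
\end{proof}

\begin{corollary}\label{classes}
Let $G$ be a $p$-solvable group with $\OO_{p'}(G)=1$. Then $k(G)\leq|\OO_p(G)|$, and the inequality is strict unless $\OO_p(G)$ is a Sylow $p$-subgroup of $G$.
\end{corollary}

\begin{proof}
Put $Q:=\OO_p(G)$, $H:=G/Q$ and $V:=Q/\Phi(Q)$. By the Hall--Higman lemma $H$ acts faithfully on $V$, so $(H,V^{\mathrm{ss}})$ is admissible. Passing from a module to the direct sum of its composition factors does not decrease the dimensions of fixed spaces. So Lemmas~\ref{count} and~\ref{affine} give
$$k(G/\Phi(Q))\leq\frac1{|H|}\sum_{\substack{g,h\in H\\gh=hg}}|\C_{V^\ast}(g,h)|\leq k(V^{\mathrm{ss}}H).$$
Since $k(G)\leq|\Phi(Q)|\,k(G/\Phi(Q))$, the claim follows from Theorem~\ref{kGV}.
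\end{proof}

\subsection{Blocks}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be the group in question. By Fong's reduction (see \cite{Fong} and \cite[Section X.1]{Feit}) we may assume that $Z:=\OO_{p'}(G)$ is central in $G$. This reduction preserves the decomposition matrix and the order of the defect groups, and it multiplies all degrees in the block by a common factor. In particular it preserves $k(B)$, $\rho(B)$ and the ratios $\Phi_\varphi(1)/\varphi(1)$.

Put $Q:=\OO_p(G)$. Then $\OO_{p'}(G/Z)=1$ and $\OO_p(G/Z)\cong Q$. All characters of $B$ lie over one linear character of $Z$. By \cite{Gallagher} and Corollary~\ref{classes} we therefore have
$$k(B)\leq k(G/Z)\leq|Q|.$$

Let $\varphi\in\IBr(B)$. The projective cover of the corresponding simple module is free over $Q$. Its module of $Q$-coinvariants maps onto the simple module, on which $Q$ acts trivially. Hence $\Phi_\varphi(1)\geq|Q|\,\varphi(1)$, which proves the first assertion.

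The Cartan matrix $C$ of $B$ is symmetric, and it maps the vector $f:=(\varphi(1))_\varphi$ to $(\Phi_\varphi(1))_\varphi$. As in \cite{KiyotaWada} we obtain
$$\rho(B)\geq\frac{f^{\mathrm t}Cf}{f^{\mathrm t}f}=\frac{\sum_\varphi\varphi(1)\Phi_\varphi(1)}{\sum_\varphi\varphi(1)^2}\geq|Q|\geq k(B).$$

If $k(B)=\rho(B)$, then $k(G/Z)=|Q|$. By Corollary~\ref{classes}, $Q$ is then a Sylow $p$-subgroup of $G$, so $D=Q$ and $k(B)=|D|$. The converse follows from $k(B)\leq\rho(B)\leq|D|$, where the last inequality is that of \cite{KiyotaWada}.
\end{proof}

\begin{remark}\label{small}
\begin{enumerate}[label=(\alph*)]
\item By Fong's formula $\Phi_\varphi(1)=|G|_p\,\varphi(1)_{p'}$, the first assertion of Theorem~\ref{main} says that $k(B)\leq|D|/p^h$ whenever $B$ has an irreducible Brauer character of height $h$.
\item Theorem~\ref{kGV} fails for $p=2$ and $p=3$, since $k(\mathfrak{S}_4)=5$ and $k(\FF_3^2\rtimes\SL_2(3))=10$. For $\mathfrak{S}_4$ and $p=2$ we have $\rho(B)=(7+\sqrt{17})/2>5$. So a proof of Conjecture~\ref{wada} for the smallest primes needs a better lower bound for $\rho(B)$ than $|\OO_p(G)|$.
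\item The hypothesis that $H$ is $p$-solvable cannot be dropped from Theorem~\ref{kGV} for any prime $p\geq5$, as $k(\FF_p^2\rtimes\GL_2(p))=p^2+p-1$.
\end{enumerate}
\end{remark}

\end{document}
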